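\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Sharp Sobolev remainders on manifolds]{Hardy and Rellich inequalities with sharp Sobolev remainder on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Riemannian manifold with boundary, of any dimension $n\ge3$, satisfies the Hardy--Sobolev--Maz'ya inequality with both sharp constants of the half-space, up to an $L^2$ term, if and only if its boundary has nonnegative mean curvature. We also obtain sharp inequalities of this kind for the distance to a submanifold, for the Rellich inequality, and on asymptotically hyperbolic manifolds. The main tool is a symmetrization along the level sets of an $n$-harmonic function.
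\end{abstract}
\maketitle

\section{Introduction}

On the half-space $\R^n_+=\{x_n>0\}$, the inequalities of Hardy and Rellich read
\begin{equation}
\int_{\R^n_+}|\nabla\phi|^2dx\ge\frac14\int_{\R^n_+}\frac{\phi^2}{x_n^2}dx,\qquad
\int_{\R^n_+}|\Delta\phi|^2dx\ge\frac9{16}\int_{\R^n_+}\frac{\phi^2}{x_n^4}dx,
\end{equation}
where $\phi\in C_c^\infty(\R^n_+)$. Both constants are sharp, and yet there is room for a critical Sobolev norm. Put $2^*=\frac{2n}{n-2}$ and $2^\#=\frac{2n}{n-4}$. Maz'ya \cite{M} proved that for $n\ge3$
\begin{equation}\label{HSM}
\int_{\R^n_+}|\nabla\phi|^2dx\ge\frac14\int_{\R^n_+}\frac{\phi^2}{x_n^2}dx+\Lambda_n\|\phi\|_{2^*}^2,
\end{equation}
and for $n\ge5$ one has (see Lu and Yang \cite{LY})
\begin{equation}\label{RS}
\int_{\R^n_+}|\Delta\phi|^2dx\ge\frac9{16}\int_{\R^n_+}\frac{\phi^2}{x_n^4}dx+K_n\|\phi\|_{2^\#}^2.
\end{equation}
We write $\Lambda_n>0$ and $K_n>0$ for the best constants, and $S_n$ for the best constant in $\|\nabla\phi\|_2^2\ge S_n\|\phi\|_{2^*}^2$. Benguria, Frank and Loss \cite{BFL} showed that $\Lambda_3=S_3=3(\pi/2)^{4/3}$. Tertikas and Tintarev \cite{TT} showed that $\Lambda_n$ is attained for $n\ge4$.

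Remainder terms in Hardy inequalities have been studied intensively since \cite{BV} and \cite{BM}. On Riemannian manifolds, Kombe and \"Ozaydin \cite{KO}, building on Carron \cite{C}, obtained Hardy and Rellich inequalities with subcritical remainders. The critical remainder is the strongest one on the Lebesgue scale. Filippas, Maz'ya and Tertikas \cite{FMT} established it on smooth bounded Euclidean domains, with an $L^2$ term added on the left and an unspecified constant in place of $\Lambda_n$. Frank and Loss \cite{FL} obtained a dimensional constant on convex domains, with no $L^2$ term. Lewis, Li and Li \cite{LLL} treated mean convex domains and noted how little is known about the best constant. For recent work see \cite{BKS} and \cite{LT}.

It was conjectured in \cite{TT} that the best constant of a convex domain is $\Lambda_n$, and this was verified for the ball in \cite{BFL}. The latter paper also asks for the right form of the sharp inequality on a general domain, and suggests using the harmonic or the hyperbolic radius.

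On a general manifold a lower order term is unavoidable, as one sees by inflating the metric on an interior region where $\phi$ is a nonzero constant. The question is whether such a term restores \emph{exactly} the flat constants. For the Sobolev inequality alone this was Aubin's conjecture \cite{A}, proved by Hebey and Vaugon \cite{HV}. The trace and second order versions are due to Li and Zhu \cite{LZ} and Hebey \cite{H}. These three results need no curvature assumption.

Our first aim is to answer this question in the presence of the sharp Hardy term. Let $M$ be a compact manifold with boundary, $d$ the distance to $\partial M$, and $H$ the mean curvature of $\partial M$. Theorems \ref{thmH} and \ref{thmN} show that
\begin{equation}\label{main}
\int_M|\nabla\phi|^2dV+B\int_M\phi^2dV\ge\frac14\int_M\frac{\phi^2}{d^2}dV+\Lambda_n\|\phi\|_{2^*}^2
\end{equation}
\emph{holds for some $B$ if and only if $H\ge0$.} For an arbitrary boundary, the inequality holds with the weight $d^{-2}+\frac{H}{n-1}d^{-1}$, and the second coefficient cannot be increased at any boundary point. As far as we know, this is new for Euclidean domains too. Up to the $L^2$ term, it gives the inequality of \cite{TT} on smooth bounded convex domains, and the inequality of \cite{BFL} with the hyperbolic radius on all smooth bounded domains. We make no claim about when $B=0$ is allowed. For the distance to a submanifold of codimension at least three, no curvature condition is needed (Theorem \ref{thmS}).

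Our second aim is to carry \eqref{RS} over to manifolds with both constants intact (Theorem \ref{thmR}). We also extend the sharp inequalities of $\mathbb H^n$ to asymptotically hyperbolic manifolds (Theorem \ref{thmAH}). For the Rellich inequality we prove that $H\ge0$ is sufficient, but not that it is necessary.

The proofs use no blow-up analysis. If $t$ is $n$-harmonic, the conformal metric $|\nabla t|^2g$ has the form $dt^2+\gamma_t$, where all the $\gamma_t$ have the same volume form. We choose $t$ so that the slices are almost hyperbolic, and then symmetrize on each slice. The use of $n$-harmonic functions as conformally invariant coordinates appears, for another purpose, in \cite{LS}. Lemma \ref{iso} is a uniform version of a special case of the local isoperimetric inequalities in \cite{MJ} and \cite{D}. Lemma \ref{talenti} adapts the comparison method of \cite{T}, \cite{ADLT} and \cite{Ba}. Negative mean curvature was used to lower a related Hardy--Sobolev quotient by Sun and Wang \cite{SW}.

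\section{Sharp Hardy--Sobolev and Rellich--Sobolev inequalities on Riemannian manifolds}

All manifolds and metrics are smooth, and $(M,g)$ is compact and connected, of dimension $n\ge3$, with interior $M^\circ$. On $\partial M$ we set $H=-\Delta d$, so that $H=n-1$ for the unit ball. We extend $H$ smoothly to $M$; the choice of extension only affects $B$. Constants $C$, and those implied by $O(\cdot)$, do not depend on the test function.

Let $I(s)=m\omega_m^{1/m}s^{(m-1)/m}$ be the perimeter of a ball of volume $s$ in $\R^m$. A metric $\gamma$ on an $m$-dimensional coordinate ball $D$ will be called \emph{isoperimetric} if $P_\gamma(E)\ge I(\operatorname{vol}_\gamma E)$ for all $E\Subset D$ of positive volume and finite perimeter. For $m=1$ this is automatic.

\begin{lemma}\label{iso}
For $m\ge2$ there is $\eps_m>0$ with the following property. Let $\gamma_y$ be metrics near $0\in\R^m$, depending smoothly on a finite-dimensional parameter $y$. Suppose that the sectional curvatures of $\gamma_0$ at $0$ lie within $\eps_mK$ of $-K$, for some $K>0$. Then on some ball $D$ about $0$, $\gamma_y$ is isoperimetric for all small $y$.
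\end{lemma}

\begin{proof}
By scaling, take $K=4$. Fix a small $\eta=\eta(m)>0$. In normal coordinates $z$ at a point $p$ near $0$, the metric $\gamma_y$ differs from the metric of constant curvature $-4$ by at most $C(m)\eps_m|z|^2$, provided $p,y,z$ are small. The substitution $x=\tanh(|z|)z/|z|$ turns the latter metric into $(1-|x|^2)^{-2}dx^2$. So if $\eps_m$, $D$ and $y$ are small, then in this chart centered at $p$
\begin{equation}\label{pinch}
\big(1+(1-\eta)|x|^2\big)^2dx^2\le\gamma_y\le\big(1+(1+\eta)|x|^2\big)^2dx^2\quad\text{on }D.
\end{equation}

Suppose that $E\Subset D$ violates the inequality. In the chart centered at $0$, its Euclidean isoperimetric ratio is within $o(1)$ of the optimal one, uniformly as $D$ shrinks. By stability of the isoperimetric inequality \cite{FMP}, all but a fraction $o(1)$ of $E$ lies in a ball of the same volume. Pass to the chart centered at the center of that ball. The change of chart is $(1+o(1))$-bi-Lipschitz. Hence for small $D$ we have $|E\setminus B_R|\le\eta|E|$, where $B_R$ is centered at the origin and $|B_R|=|E|$.

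Put $X=\int_{\partial^*E}|x|^2$ and $Y=\int_E|x|^2$, with Euclidean measures. The divergence theorem for the fields $|x|x$ and $\min(|x|,R)|x|x$ gives
\[
(m+1)\int_E|x|\le X,\qquad (m+2)\int_{E\cap B_R}|x|^2\le RX.
\]
H\"older's inequality and the $BV$ Sobolev inequality for $|x|^2\mathbf 1_E$ give
\[
\int_{E\setminus B_R}|x|^2\le C|E\setminus B_R|^{1/m}\Big(X+2\int_E|x|\Big)\le C\eta^{1/m}RX,
\]
with $C=C(m)$. Thus $Y\le(\frac1{m+2}+C\eta^{1/m})RX$, and we choose $\eta$ so that this implies $m(1+2\eta)Y\le(1-\eta)RX$. Since $I$ is concave and $I'(|E|)=(m-1)/R$, \eqref{pinch} yields
\[
I(\operatorname{vol}_{\gamma_y}E)\le I(|E|)+\frac{m-1}{R}m(1+2\eta)Y
\le P(E)+(m-1)(1-\eta)X\le P_{\gamma_y}(E).
\]
This contradicts the choice of $E$.
\end{proof}

\begin{lemma}\label{PS}
Let $J\subset\R^k$ be open, and let $(\gamma_y)_{y\in J}$ be a smooth family of isoperimetric metrics on $D$ with a common volume measure $\mu$. Let $v(\xi,y)$ be Lipschitz with compact support in $D\times J$. Let $v^*(\cdot,y)$ be the radial nonincreasing function on $\R^m$ equimeasurable with $|v(\cdot,y)|$. Then $v^*$ is Lipschitz with compact support in $\R^m\times J$, and
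\[
\int_{\R^m\times J}|\nabla v^*|^2d\xi\,dy\le\int_{D\times J}\big(|\nabla_\xi v|_{\gamma_y}^2+|\nabla_yv|^2\big)d\mu\,dy.
\]
\end{lemma}

\begin{proof}
Let $p=2$ or $\infty$. The coarea proof of the P\'olya--Szeg\H o inequality uses only the isoperimetric property, and gives $\|\nabla_\xi v^*(\cdot,y)\|_p\le\|\nabla_\xi v(\cdot,y)\|_p$. Since $\mu$ does not depend on $y$, the contraction property of rearrangement gives
\[
\|v^*(\cdot,y)-v^*(\cdot,y')\|_p\le\|v(\cdot,y)-v(\cdot,y')\|_{L^p(\mu)}.
\]
Now take difference quotients in each coordinate of $y$.
\end{proof}

The next lemma shows that every metric is locally conformal to one of this form.

\begin{lemma}\label{normal}
Every $x_0\in M$ has a neighborhood $\mathcal U$ and a smooth function $t$ on $\mathcal U$, with $w=|\nabla t|>0$, such that:
\begin{enumerate}
\item $(\mathcal U\cap M^\circ,w^2g)$ is isometric to $(D\times J,dt^2+\gamma_t)$. Here $J=(0,T)$ if $x_0\in\partial M$, and $J\Subset(0,\infty)$ is an interval otherwise.
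\item The metrics $\gamma_t$ are smooth on $\overline D\times\overline J$, are isoperimetric, and have a common volume measure $\mu$.
\item On $\mathcal U\cap M^\circ$,
\begin{equation}\label{weight}
\frac{w^2}{t^2}=\frac1{d^2}+\frac{H}{(n-1)d}+O(1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0\in\partial M$. Take coordinates centered at $x_0$ in which $M=\{x_n\ge0\}$ and $g_{ij}(0)=\delta_{ij}$, and put $g^r_{ij}(x)=g_{ij}(rx)$. Fix a smooth domain $\mathcal O$ with $B_{1/2}\cap\R^n_+\subset\mathcal O\subset B_1\cap\R^n_+$. The function
\[
t_0=\arctan\frac{x_n}{2+x_1}
\]
is harmonic, and $\nabla|\nabla t_0|\perp\nabla t_0$. Hence it solves the problem
\[
\operatorname{div}_{g^r}\big(|\nabla t|_{g^r}^{n-2}\nabla_{g^r}t\big)=0\ \text{ in }\mathcal O,\qquad t=t_0\ \text{ on }\partial\mathcal O
\]
for $r=0$. Since $\nabla t_0\ne0$, the linearization at $t_0$ is uniformly elliptic, and it has no term of order zero. By Schauder theory and the implicit function theorem, there are solutions $t_r\to t_0$ in $C^{4,\alpha}(\overline{\mathcal O})$ as $r\to0$. They are smooth up to the boundary.

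The metric $|\nabla t_0|^2dx^2$ induces on $\{x_n=0\}$ the metric $(2+x_1)^{-2}\sum_{i<n}dx_i^2$, which has curvature $-1$. Fix $r$ so small that the metric induced by $|\nabla t_r|^2_{g^r}g^r$ satisfies the hypothesis of Lemma \ref{iso} at $0$, and set $t(x)=t_r(x/r)$. The metric $\tilde g=|\nabla t|_g^2g$ is unchanged by a scaling of $g$. In this metric $|\nabla t|=1$, and the $n$-Laplace equation becomes $\Delta_{\tilde g}t=0$. Flowing from $\partial M$ along $\nabla_{\tilde g}t$ we get $\tilde g=dt^2+\gamma_t$, with $\partial_t\log\sqrt{\det\gamma_t}=\Delta_{\tilde g}t=0$. After shrinking the neighborhood, Lemma \ref{iso} gives (1) and (2).

In boundary normal coordinates of $g$, write $t=ad+bd^2+O(d^3)$, where $a>0$ and $b$ are functions on $\partial M$. At $d=0$ the $n$-Laplace equation reads $2(n-1)b-Ha=0$. The tangential gradient of $\log t$ is bounded, and $\partial_d\log t=d^{-1}+b/a+O(d)$. This proves (3).

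If $x_0\in M^\circ$, take $\mathcal O=B_1$, use the level set of $t_r$ through $0$ in place of $\partial M$, and add a constant to $t$. In this case (3) is trivial.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thmH}
Let $M$ be a compact Riemannian manifold of dimension $n\ge3$ with nonempty boundary. There is a constant $B$ such that, for all $\phi\in C_c^\infty(M^\circ)$,
\begin{equation}\label{H}
\int_M\big(|\nabla\phi|^2+B\phi^2\big)dV\ge\frac14\int_M\Big(\frac1{d^2}+\frac H{(n-1)d}\Big)\phi^2dV+\Lambda_n\|\phi\|_{2^*}^2.
\end{equation}
In particular \eqref{main} holds if $H\ge0$ on $\partial M$. Neither $\frac14$ nor $\Lambda_n$ can be increased, whatever the value of $B$.
\end{theorem}

\begin{proof}
First let $\phi$ be supported in a neighborhood given by Lemma \ref{normal}, and write $\phi=w^{(n-2)/2}v$. Then $\|\phi\|_{2^*}=\|v\|_{L^{2^*}(d\mu\,dt)}$. An integration by parts gives
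\begin{equation}\label{cov}
\int_M\Big(|\nabla\phi|^2-\frac{w^2\phi^2}{4t^2}\Big)dV
=\int_{D\times J}\Big(|\nabla_\xi v|^2_{\gamma_t}+v_t^2-\frac{v^2}{4t^2}\Big)d\mu\,dt+O(\|\phi\|_2^2).
\end{equation}
Passing from $v$ to $v^*$ preserves $\int v^2/t^2$ and the $L^{2^*}$ norm. By Lemma \ref{PS} and \eqref{HSM}, the integral on the right is at least $\Lambda_n\|\phi\|_{2^*}^2$. Together with \eqref{weight}, this proves \eqref{H} for such $\phi$.

Cover $M$ by finitely many of these neighborhoods, and take smooth $\eta_i$ supported in them with $\sum\eta_i^2=1$. For every $q\ge2$,
\begin{equation}\label{IMS}
\sum_i|\nabla(\eta_i\phi)|^2=|\nabla\phi|^2+\phi^2\sum_i|\nabla\eta_i|^2,\qquad
\|\phi\|_q^2\le\sum_i\|\eta_i\phi\|_q^2,
\end{equation}
where the second relation is the triangle inequality in $L^{q/2}$. Summing the local inequalities proves \eqref{H}.

Finally, insert $\eps^{(2-n)/2}\phi(x/\eps)$, with $\phi\in C_c^\infty(\R^n_+)$, in boundary normal coordinates and let $\eps\to0$. The terms containing $B$ and $H$ disappear, and we recover \eqref{HSM} with the same constants. So these constants cannot be increased.
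\end{proof}

With the Sobolev inequality in place of \eqref{HSM}, the same argument gives the theorem of Hebey and Vaugon on closed manifolds.

We turn to the distance from a submanifold. For $3\le k\le n-1$ and $m=n-k$, let $\Lambda_{n,k}>0$ be the best constant in Maz'ya's inequality \cite{M}
\begin{equation}\label{HSMk}
\int_{\R^m\times\R^k}\Big(|\nabla v|^2-\lambda\frac{v^2}{|y|^2}\Big)d\xi\,dy\ge\Lambda_{n,k}\|v\|_{2^*}^2,\qquad\lambda=\Big(\frac{k-2}2\Big)^2.
\end{equation}
Testing with an extremal of the Sobolev inequality shows that $\Lambda_{n,k}<S_n$.

\begin{theorem}\label{thmS}
Let $M$ be a closed Riemannian manifold, let $\Sigma\subset M$ be a closed embedded submanifold of codimension $k$ with $3\le k\le n-1$, and let $\rho=\operatorname{dist}(\cdot,\Sigma)$. There is a constant $B$ such that, for all $\phi\in C^\infty(M)$,
\[
\int_M\big(|\nabla\phi|^2+B\phi^2\big)dV\ge\Big(\frac{k-2}2\Big)^2\int_M\frac{\phi^2}{\rho^2}dV+\Lambda_{n,k}\|\phi\|_{2^*}^2.
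\]
Both constants on the right are sharp.
\end{theorem}

\begin{proof}
Sharpness follows by scaling at a point of $\Sigma$. Put $Q(\phi)=\int(|\nabla\phi|^2-\lambda\rho^{-2}\phi^2)dV$. We first prove that, for some $A>0$ and all Lipschitz $\phi$,
\begin{equation}\label{weak}
Q(\phi)+A\int_M\big(\rho^2|\nabla\phi|^2+\phi^2\big)dV\ge\Lambda_{n,k}\|\phi\|_{2^*}^2.
\end{equation}
By \eqref{IMS} this is a local statement. Away from $\Sigma$ it follows from the Sobolev inequality, so we work near a point $x_0\in\Sigma$.

\emph{Step 1: a conformal change.} Take Fermi coordinates $(\xi,y)$, where $\xi$ are normal coordinates of $\Sigma$ at $x_0$. Let $a(\xi)$ be $1/m$ times the trace of the second fundamental form. Put
\[
\varphi=K|\xi|^2+a(\xi)\cdot y,\qquad\tilde g=e^{2\varphi}g.
\]
Then $\Sigma$ is minimal for $\tilde g$. Its sectional curvatures at $x_0$ are lowered by $4K$. If $m\ge2$, we fix $K$ so large that the induced metric $\gamma$ satisfies the hypothesis of Lemma \ref{iso}.

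The function $F=e^{K|\xi|^2}\rho(1+\frac12a\cdot y)$ satisfies $\partial_\rho F=e^{\varphi}+O(\rho^2)$, and the other components of its gradient are $O(\rho)$. So $|\nabla F|_{\tilde g}=1+O(\rho^2)$, and the $\tilde g$-distance to $\Sigma$ is $F(1+O(\rho^2))$.

From now on $(\xi,y)$ are Fermi coordinates of $\tilde g$, and $\mu$ is the volume measure of $\gamma$. By the preceding paragraph there is a smooth $b(\xi)\in\R^k$ with
\[
e^{-2\varphi}\rho^{-2}=|y|^{-2}(1+b(\xi)\cdot y)+O(1).
\]
Minimality gives $dV_{\tilde g}=(1+O(|y|^2))d\mu\,dy$. The usual expansion of the metric is
\[
|\nabla v|_{\tilde g}^2=(\gamma^{ij}+2A_y^{ij})v_iv_j-2\gamma^{ij}v_i\,(\omega_jy)\cdot\nabla_yv+|\nabla_yv|^2+O(|y|^2|\nabla v|^2).
\]
Here $v_i=\partial v/\partial\xi_i$, $A_y$ is the trace-free shape operator in the direction $y$, and the $\omega_j(\xi)$ are the skew-symmetric matrices of the normal connection.

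\emph{Step 2: two symmetrizations.} Set
\[
\gamma_y=\gamma(e^{-4A_y}\cdot,\cdot),\qquad T_i=\partial_{\xi_i}-2(\omega_iy)\cdot\nabla_y,\qquad W=|y|^{-2}(1+2b\cdot y),
\]
and define
\begin{align*}
Q_1(v)&=\int\big(|\nabla_\xi v|_{\gamma_y}^2+|\nabla_yv|^2-\lambda|y|^{-2}v^2\big)d\mu\,dy,\\
Q_2(v)&=\int\big(\gamma^{ij}T_iv\,T_jv+|\nabla_yv|^2-\lambda Wv^2\big)d\mu\,dy.
\end{align*}
Write $\phi=e^{(n-2)\varphi/2}v$, and let $N$ denote the integral multiplied by $A$ in \eqref{weak}. Step 1 gives
\[
Q(\phi)\ge\tfrac12Q_1(v)+\tfrac12Q_2(v)-CN.
\]
By the Sobolev inequality for $|y|v$, we also have $\|\phi\|_{2^*}^2\le\|v\|_{2^*}^2+CN$, where the norm of $v$ refers to $d\mu\,dy$. So it suffices to bound each $Q_i(v)$ below by $\Lambda_{n,k}\|v\|^2_{2^*}$.

The metrics $\gamma_y$ have volume measure $\mu$ and are isoperimetric near $x_0$. Hence Lemma \ref{PS} and \eqref{HSMk} give the bound for $Q_1$.

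For $Q_2$, let $\bar v(\xi,\cdot)$ be the symmetric decreasing rearrangement of $|v(\xi,\cdot)|$ in $y$. This does not increase $\int|\nabla_yv|^2$. The flow of a linear combination of the $T_i$ moves the fibers by rotations, which do not change rearrangements. So the contraction property, applied along a $\gamma$-orthonormal basis at $\xi$, gives
\[
\int|\nabla_\xi\bar v|_\gamma^2dy\le\int\gamma^{ij}T_iv\,T_jv\,dy.
\]
The set $\{W(\xi,\cdot)>s^{-2}\}$ is a ball of squared radius $s^2+s^4|b|^2$. Hence the rearrangement of $W_+$ is at most $|y|^{-2}+|b|^2$. By the Hardy--Littlewood inequality,
\[
Q_2(v)\ge\int\big(|\nabla_\xi\bar v|_\gamma^2+|\nabla_y\bar v|^2-\lambda|y|^{-2}\bar v^2\big)d\mu\,dy-C\|v\|_2^2.
\]
Lemma \ref{PS} for the constant family $\gamma$, followed by \eqref{HSMk}, now gives the bound for $Q_2$ up to an error $CN$. This proves \eqref{weak}.

\emph{Step 3: removal of the gradient error.} Aubin \cite{A} proved that for every $S<S_n$ there is $C$ with $\|\nabla\psi\|_2^2+C\|\psi\|_2^2\ge S\|\psi\|_{2^*}^2$ on $M$. Since $\Lambda_{n,k}<S_n$, there is $\delta>0$ with
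\begin{equation}\label{aubin}
(1-\delta)\|\nabla\psi\|_2^2+C\|\psi\|_2^2\ge\Lambda_{n,k}\|\psi\|_{2^*}^2.
\end{equation}
Let $L=(4A/\delta)^{1/2}$, $\theta=\min(L\rho,\pi/2)$, $\eta_1=\cos\theta$ and $\eta_2=\sin\theta$. Then $L\rho\eta_1\le\eta_2\le L\rho$. From \eqref{weak} and \eqref{aubin} respectively,
\begin{align*}
Q(\eta_1\phi)&\ge\Lambda_{n,k}\|\eta_1\phi\|_{2^*}^2-2AL^{-2}\|\eta_2\nabla\phi\|_2^2-C\|\phi\|_2^2,\\
Q(\eta_2\phi)&\ge\Lambda_{n,k}\|\eta_2\phi\|_{2^*}^2+\tfrac\delta2\|\eta_2\nabla\phi\|_2^2-C\|\phi\|_2^2.
\end{align*}
The middle terms cancel on addition, and \eqref{IMS} completes the proof.
\end{proof}

For the Rellich inequality we rearrange the data of an equation instead of the function itself.

\begin{lemma}\label{talenti}
Let $(D\times J,dt^2+\gamma_t)$ be as in Lemma \ref{normal}. Let $v\in C_c^\infty(D\times J)$ and $f=-\Delta v+2t^{-2}v$. Suppose that $V(\xi,t)\in C^2(\R^n_+)$ is positive, radial in $\xi$, and satisfies $-\Delta V+2t^{-2}V=f^*$. Then for all $t\in J$ and $q\ge1$,
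\[
\int_D|v(\xi,t)|^qd\mu\le\int_{\R^{n-1}}V(\xi,t)^qd\xi.
\]
\end{lemma}

\begin{proof}
Let $\Phi(s,t)$, $\Psi(s,t)$ and $G(s,t)$ be the integrals of $v^*(\cdot,t)$, $V(\cdot,t)$ and $f^*(\cdot,t)$ over the centered ball of volume $s$. By the Hardy--Littlewood--P\'olya majorization theorem it suffices to show that $\Phi\le\Psi$. Integrating the equation of $V$ gives
\begin{equation}\label{Psi}
-\Psi_{tt}-I(s)^2\Psi_{ss}+2t^{-2}\Psi=G.
\end{equation}
The function $\Phi$ vanishes at $s=0$ and for $t$ outside a compact set, and it is constant in $s$ for large $s$. Also $\Psi\ge0$ and $\Psi_s>0$. So if $\Phi\le\Psi$ fails, $\Phi-\Psi$ attains a positive maximum at a point $(s_0,t_0)$ with $s_0>0$.

The function $\ell(s)=\Phi_s(s,t_0)$ is the decreasing rearrangement of $|v(\cdot,t_0)|$. It is locally Lipschitz, and $\ell(s_0)=\Psi_s(s_0,t_0)>0$. On the slice $t=t_0$ put $\sigma=\operatorname{sgn}v$. For $s$ near $s_0$ choose nested sets $E_s$ with $\mu(E_s)=s$ and $\{|v|>\ell(s)\}\subset E_s\subset\{|v|\ge\ell(s)\}$. Then
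\[
\Theta(s)=-\int_{E_s}\sigma\,\Delta_{\gamma_{t_0}}v\,d\mu
\]
is continuous. If $\ell(s)$ is a regular value of $|v(\cdot,t_0)|$, then
\[
\Theta(s)=\int_{\partial E_s}|\nabla_\xi v|,\qquad-\frac1{\ell'(s)}=\int_{\partial E_s}|\nabla_\xi v|^{-1}.
\]
The Cauchy--Schwarz and isoperimetric inequalities give $-I^2\ell'\le\Theta$ at such $s$. By Sard's theorem, $\ell'=0$ at almost all other $s$. There $\Theta\ge0$, by approximation with regular values, because $\Delta_{\gamma_{t_0}}v=0$ almost everywhere on each level set. Hence $\Phi_{ss}(\cdot,t_0)\ge-\Theta/I^2$ almost everywhere near $s_0$. Maximality and Taylor's formula yield
\[
-I(s_0)^2\Psi_{ss}(s_0,t_0)\le\Theta(s_0).
\]

Next, $\int_{E_{s_0}}\sigma v(\cdot,t)\,d\mu\le\Phi(s_0,t)$, with equality at $t_0$. Therefore $\int_{E_{s_0}}\sigma v_{tt}\,d\mu\le\Psi_{tt}$ at $(s_0,t_0)$. Since $\Delta=\partial_t^2+\Delta_{\gamma_t}$, these two bounds and \eqref{Psi} give, at $(s_0,t_0)$,
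\[
G\ge\int_{E_{s_0}}\sigma f\,d\mu\ge-\Psi_{tt}-I^2\Psi_{ss}+2t_0^{-2}\Phi=G+2t_0^{-2}(\Phi-\Psi)>G.
\]
This is a contradiction.
\end{proof}

\begin{theorem}[Sharp Rellich--Sobolev inequality]\label{thmR}
Let $M$ be a compact Riemannian manifold of dimension $n\ge5$ with nonempty boundary. There is a constant $B$ such that, for all $\phi\in C_c^\infty(M^\circ)$,
\[
\int_M\big(|\Delta\phi|^2+B|\nabla\phi|^2\big)dV\ge\frac9{16}\int_M\Big(\frac1{d^4}+\frac{2H}{(n-1)d^3}\Big)\phi^2dV+K_n\|\phi\|_{2^\#}^2.
\]
The constants $\frac9{16}$ and $K_n$ are sharp. If $H\ge0$ on $\partial M$, the term containing $H$ may be omitted.
\end{theorem}

\begin{proof}
Sharpness follows by scaling, as before. By the classical Hardy inequality on $M$, we have $\int(1+d^{-2})\phi^2\le C\int|\nabla\phi|^2$, so errors of this size can be absorbed in $B$.

\emph{Step 1: localization.} If $\sum\eta_i^2=1$, then $\sum\eta_i\nabla\eta_i=0$. Expanding the squares and integrating the term $\phi\Delta\phi$ by parts gives
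\[
\sum_i\|\Delta(\eta_i\phi)\|_2^2=\|\Delta\phi\|_2^2+O(\|\nabla\phi\|_2^2).
\]
By \eqref{IMS} we may therefore work in a neighborhood given by Lemma \ref{normal}. In the boundary case we also require $t<T/2$.

Write $\phi=w^{(n-4)/2}u$. This substitution preserves the $L^{2^\#}$ norm and the quadratic form of the Paneitz operator \cite{Br}. That form differs from $\int|\Delta\phi|^2$ by $O(\|\phi\|_{H^1}^2)$. In view of the square of \eqref{weight}, it remains to prove
\begin{equation}\label{locR}
\int|\Delta u|^2+C\int|\nabla u|^2\ge\frac9{16}\int\frac{u^2}{t^4}+K_n\|u\|_{2^\#}^2
\end{equation}
for $0\ne u\in C_c^\infty(D\times J)$, in the metric $dt^2+\gamma_t$.

\emph{Step 2: an identity.} Put $u=tv$, $f=-\Delta v+2t^{-2}v$, and
\[
\mathcal E(v)=\int\big(|\nabla v|^2+2t^{-2}v^2\big)=\int fv,\qquad
\mathcal A(v)=\int t\,(\partial_t\gamma_t^{ij})v_iv_j.
\]
We have $\Delta u=t\Delta v+2v_t$. Since $\mu$ does not depend on $t$, integration by parts gives
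\[
2\int tv_t\Delta v=-\int v_t^2+\int|\nabla_\xi v|_{\gamma_t}^2+\mathcal A(v).
\]
Consequently
\begin{equation}\label{id}
\int|\Delta u|^2=\int\big(t^2|\Delta v|^2+2|\nabla v|^2\big)+2\mathcal A(v)=\int t^2f^2-2\big(\mathcal E(v)-\mathcal A(v)\big).
\end{equation}
The same identity holds on the flat half-space. There $\mathcal A=0$, and we write $\mathcal E_0$ for $\mathcal E$.

\emph{Step 3: the comparison function.} Let $\mathcal H$ be the completion of $C_c^\infty(\R^n_+)$ in the norm $\|\Delta U\|_2=\|\nabla^2U\|_2$. Let
\[
\mathcal LU=t(-\Delta+2t^{-2})(U/t).
\]
By \eqref{id} and the one-dimensional Hardy inequalities,
\[
\|\Delta U\|_2^2\le\|\mathcal LU\|_2^2=\|\Delta U\|_2^2+2\mathcal E_0(U/t)\le C\|\Delta U\|_2^2.
\]
So $\mathcal L:\mathcal H\to L^2(\R^n_+)$ has closed range.

If $z/t\in L^2$ is orthogonal to the range, then $\Delta z=2t^{-2}z$. Hence $\mathcal E_0(\eta z)=\int|\nabla\eta|^2z^2$ for all $\eta\in C_c^\infty(\R^n_+)$. The hyperbolic metric $t^{-2}dx^2$ is complete, so we can let $\eta\to1$ with $\sup t|\nabla\eta|\to0$. This gives $z=0$, and thus $\mathcal L$ is onto.

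Choose $U\in\mathcal H$ with $\mathcal LU=tf^*$, and put $V=U/t$. Then $V$ is the finite energy solution of $-\Delta V+2t^{-2}V=f^*$. It is radial in $\xi$ by uniqueness, positive by the maximum principle, and $C^2$ because $f^*$ is Lipschitz. Lemma \ref{talenti} gives
\begin{equation}\label{cmp}
\int\frac{u^2}{t^4}\le\int_{\R^n_+}\frac{U^2}{t^4},\qquad\|u\|_{2^\#}\le\|U\|_{2^\#}.
\end{equation}

\emph{Step 4: the energy.} We absorb $\mathcal A$ into the metrics of the slices. In the boundary case, let $\hat{\mathcal E}$ be $\mathcal E$ with $\gamma_t$ replaced by $\gamma_{2t}$. Since $\gamma_{2t}^{ij}=\gamma_t^{ij}+t\partial_t\gamma_t^{ij}+O(t^2)$ and $t\nabla_\xi v=\nabla_\xi u$,
\[
\mathcal E(v)+\mathcal A(v)\ge\hat{\mathcal E}(v)-C\int|\nabla u|^2.
\]
In the interior case $t$ is bounded below, and the same holds with $\hat{\mathcal E}=\mathcal E$. By Lemma \ref{PS} and the Hardy--Littlewood inequality,
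\begin{align*}
\mathcal E(v)-\mathcal A(v)&=2\int fv-\mathcal E(v)-\mathcal A(v)\\
&\le2\int_{\R^n_+}f^*v^*-\mathcal E_0(v^*)+C\int|\nabla u|^2\le\mathcal E_0(V)+C\int|\nabla u|^2.
\end{align*}
The last step is the inequality $\mathcal E_0(V-v^*)\ge0$. Since $\int t^2f^2=\int t^2(f^*)^2$, identity \eqref{id} for $u$ and for $U$ now gives
\[
\int_{\R^n_+}|\Delta U|^2\le\int|\Delta u|^2+C\int|\nabla u|^2.
\]
Applying \eqref{RS} to $U$ and using \eqref{cmp}, we obtain \eqref{locR}.
\end{proof}

\section{Sharp inequalities on hyperbolic and asymptotically hyperbolic spaces}

Functions that are radial in hyperbolic space will show that the mean curvature term in \eqref{H} is optimal. Let $e=(0,\dots,0,1)$. A M\"obius map from $\R^n_+$ to the unit ball $\mathbb B^n$ that sends $e$ to $0$ has conformal factor $2|x+e|^{-2}$. The radial variable on $\mathbb B^n$ satisfies
\[
r=\frac{|x-e|}{|x+e|},\qquad1-r^2=\frac{4x_n}{|x+e|^2}.
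\]
This map turns \eqref{HSM} into
\[
\int_{\mathbb B^n}\Big(|\nabla u|^2-\frac{u^2}{(1-r^2)^2}\Big)dx\ge\Lambda_n\|u\|_{2^*}^2,
\]
which is equivalent (see \cite{BFL}) to
\begin{equation}\label{hyp}
\int_{\mathbb H^n}|\nabla v|^2dV\ge\frac{(n-1)^2}4\int_{\mathbb H^n}v^2dV+\Lambda_n\|v\|_{2^*}^2.
\end{equation}
The function $u=\sqrt{1-r^2}\,\psi(r)$ corresponds to $\sqrt{x_n}f$ on $\R^n_+$, where $f=2^{n/2}|x+e|^{1-n}\psi(r)$. Its deficit is
\begin{align*}
\mathcal D(\psi)&=\int_{\R^n_+}x_n|\nabla f|^2dx-\Lambda_n\|\sqrt{x_n}f\|_{2^*}^2\\
&=\int_{\mathbb B^n}\big((1-r^2)\psi'^2+(n-1)\psi^2\big)dx-\Lambda_n\|u\|_{2^*}^2.
\end{align*}
Logarithmic cutoffs show that this identity holds for every Lipschitz $\psi$ on $[0,1]$.

\begin{lemma}\label{test}
There are Lipschitz functions $\psi_j$ on $[0,1]$ and constants $c,C>0$ such that $\mathcal D(\psi_j)\to0$, $\psi_j\ge c$ on $[0,\frac12]$, and $|\psi_j|+r|\psi_j'|\le C/r$.
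\end{lemma}

\begin{proof}
For $n\ge4$ there is a positive radial extremal, smooth in $\mathbb B^n$ (\cite{TT}, \cite{MS}). We take every $\psi_j$ equal to the corresponding $\psi$, and need only check that it is Lipschitz near $r=1$. After normalization it satisfies
\[
\big(r^{n-1}(1-r^2)\psi'\big)'=r^{n-1}\big((n-1)\psi-(1-r^2)^{\frac n{n-2}}\psi^{2^*-1}\big).
\]
Finite energy gives $\psi=O(|\log(1-r)|^{1/2})$. Hence $(1-r^2)\psi'$ has a limit at $1$, and finite energy forces this limit to be $0$. Integrating from $1$ gives $\psi'=O(|\log(1-r)|^{1/2})$. So $\psi$ is bounded, and then the equation shows that $\psi'$ is bounded.

For $n=3$ take $\psi=(\delta^2+r^2)^{-1/2}$ with $\delta=1/j$. Then
\[
\int_{\R^3}\psi'^2=S_3\|\psi\|_{L^6(\R^3)}^2,\qquad\int_{\R^3}\psi^6=c\delta^{-3},\qquad\int_{\R^3}r^2\psi^6=O(\delta^{-1}).
\]
It follows that $\|u\|_6^2=\|\psi\|_{L^6(\R^3)}^2+O(\delta)$. Since $\Lambda_3=S_3$,
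\[
\mathcal D(\psi)=-\int_{r>1}\psi'^2-\int_{\mathbb B^3}r^2\psi'^2+2\int_{\mathbb B^3}\psi^2+O(\delta)\longrightarrow-4\pi-4\pi+8\pi=0.
\]
The pointwise bounds are clear.
\end{proof}

\begin{theorem}\label{thmN}
Let $M$ be as in Theorem \ref{thmH}, and let $h$ be Lipschitz on $M$. The inequality
\[
\int_M\big(|\nabla\phi|^2+B\phi^2\big)dV\ge\frac14\int_M\Big(\frac1{d^2}+\frac h{(n-1)d}\Big)\phi^2dV+\Lambda_n\|\phi\|_{2^*}^2
\]
holds on $C_c^\infty(M^\circ)$ for some $B$ if and only if $h\le H$ on $\partial M$. In particular, \eqref{main} holds for some $B$ if and only if $H\ge0$ on $\partial M$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thmH}. Suppose that the inequality holds and that $h(x_0)>H(x_0)$ at some $x_0\in\partial M$. Apply Lemma \ref{normal} at $x_0$, and put $v=\sqrt t\,F$ in \eqref{cov}. On a small neighborhood, $(h-H)/d$ dominates all bounded potentials. So for some $c_0>0$,
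\begin{equation}\label{too}
\int t\big(|\nabla_\xi F|^2_{\gamma_t}+F_t^2\big)d\mu\,dt\ge c_0\int F^2d\mu\,dt+\Lambda_n\|\sqrt t\,F\|_{2^*}^2.
\end{equation}
By logarithmic cutoffs, this holds for all Lipschitz $F$ supported near $x_0$, whether or not they vanish at $t=0$.

For small $\eps>0$, take normal coordinates $\xi$ of $\gamma_\eps$ at $x_0$, and replace $\xi_1$ by $\int_0^{\xi_1}\sqrt{\det\gamma_\eps}$. Then $d\mu=d\xi$, so $\det\gamma_t=1$ for all $t$. Uniformly in $\eps$,
\begin{equation}\label{exp}
\gamma_t^{ij}=\delta^{ij}+(t-\eps)A_\eps^{ij}+O\big(|\xi|^2+(t-\eps)^2\big),
\end{equation}
where $A_\eps$ is a constant trace-free matrix.

Write $(\xi,t)=\eps x$. Let $f_j$ correspond to $\psi_j$ from Lemma \ref{test}. Put $F_j=\chi(\eps x)f_j(x)$, where $\chi$ is a fixed radial cutoff with small support, equal to $1$ near $0$. Since $|\nabla r|=2|x+e|^{-2}$,
\begin{equation}\label{pt}
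|F_j|+|x-e||\nabla F_j|\le C|x-e|^{-1}|x+e|^{2-n},
\end{equation}
and $f_j$ satisfies the same bound. Insert $F_j$ in \eqref{too} and divide by $\eps^{n-1}$.

The term containing $A_\eps$ integrates to zero, because $F_j$ is radial in $\xi$. By \eqref{pt}, the remainder in \eqref{exp} contributes at most
\[
C\eps^2\int_{\R^n_+\cap\{|x|<C/\eps\}}x_n|x-e|^{-2}|x+e|^{4-2n}dx\le C\eps^2\log\frac1\eps.
\]
Again by \eqref{pt}, the cutoff changes $\int x_n|\nabla f_j|^2$ and $\|\sqrt{x_n}f_j\|_{2^*}^2$ by $O(\eps^{n-1})$. Finally, $\int F_j^2dx$ is bounded below by a positive constant. Hence
\[
c\,\eps\le\mathcal D(\psi_j)+C\eps^2\log\frac1\eps,
\]
with $c>0$ and $C$ independent of $j$ and $\eps$. Letting $j\to\infty$ and then $\eps\to0$ gives a contradiction.
\end{proof}

The hyperbolic radius of a smooth bounded domain $\Omega\subset\R^n$ is the function $R$ for which $4R^{-2}dx^2$ is complete with scalar curvature $-n(n-1)$. It has the expansion $R=2d-\frac H{n-1}d^2+O(d^3)$; see \cite{ACF}. Theorem \ref{thmH} therefore gives the inequality proposed in \cite{BFL}, up to an $L^2$ term.

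\begin{corollary}
For every smooth bounded domain $\Omega\subset\R^n$, $n\ge3$, there is $B$ such that for all $\phi\in C_c^\infty(\Omega)$
\[
\int_\Omega\big(|\nabla\phi|^2+B\phi^2\big)dx\ge\int_\Omega\frac{\phi^2}{R^2}dx+\Lambda_n\|\phi\|_{2^*}^2.
\]
\end{corollary}

We end with complete noncompact manifolds. Let $\tau\in C^\infty(M)$ be positive on $M^\circ$, with $\tau=0$ and $|\nabla\tau|=1$ on $\partial M$. Then $g_+=\tau^{-2}g$ is an asymptotically hyperbolic metric on $M^\circ$. Let $\mathrm{Scal}_+$ be its scalar curvature and $P_+$ its Paneitz operator.

\begin{theorem}\label{thmAH}
Let $n\ge3$, and let all gradients and norms refer to $g_+$. The inequality
\[
\int\big(|\nabla v|^2+B\tau^2v^2\big)dV_+\ge\frac{(n-1)^2}4\int v^2dV_++\Lambda_n\|v\|_{2^*}^2,
\]
with the two sharp constants of \eqref{hyp}, holds on $C_c^\infty(M^\circ)$ for some $B$ if and only if $\mathrm{Scal}_+\le-n(n-1)+C\tau^2$ for some $C$. Under this condition and for $n\ge5$, there is also $B$ such that
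\[
\int vP_+v\,dV_++B\int\tau^2\big(|\nabla v|^2+v^2\big)dV_+\ge\frac9{16}\int v^2dV_++K_n\|v\|_{2^\#}^2.
\]
\end{theorem}

\begin{proof}
Write $\tau=d+bd^2+O(d^3)$, and extend $b$ smoothly to $M$. The formula
\[
\mathrm{Scal}_+=-n(n-1)|\nabla\tau|_g^2+2(n-1)\tau\Delta_g\tau+\tau^2\,\mathrm{Scal}_g
\]
gives
\[
\mathrm{Scal}_+=-n(n-1)+\kappa d+O(d^2),\qquad\kappa=-2(n-1)\big(H+2(n-1)b\big).
\]
The curvature condition thus says that $\kappa\le0$ on $\partial M$. Put $\phi=\tau^{(2-n)/2}v$, which preserves the $L^{2^*}$ norm. Covariance of the conformal Laplacian gives
\begin{multline*}
\int\Big(|\nabla v|^2-\frac{(n-1)^2}4v^2\Big)dV_+\\
=\int_M\Big(|\nabla\phi|_g^2-\frac{\phi^2}{4d^2}-\frac{h\phi^2}{4(n-1)d}\Big)dV+O\Big(\int_M\phi^2dV\Big),
\end{multline*}
where $h=H+\big(n-2+\frac1{2(n-1)}\big)\kappa$. Since $\int\phi^2dV=\int\tau^2v^2dV_+$, the first assertion is Theorem \ref{thmN}.

For the second, put $\phi=\tau^{(4-n)/2}v$, which preserves the $L^{2^\#}$ norm and the Paneitz form. Then $\int v^2dV_+=\int\tau^{-4}\phi^2dV$, and $\kappa\le0$ implies
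\[
\tau^{-4}\le d^{-4}+\frac{2H}{n-1}d^{-3}+Cd^{-2}.
\]
Also $\int|\nabla\phi|_g^2dV\le C\int\tau^2(|\nabla v|^2+v^2)dV_+$. The claim now follows from Theorem \ref{thmR}.
\end{proof}

\begin{thebibliography}{ADLT}

\bibitem[ADLT]{ADLT} A. Alvino, J. I. D\'iaz, P.-L. Lions and G. Trombetti, \textit{Elliptic equations and Steiner symmetrization}, Comm. Pure Appl. Math. \textbf{49} (1996), 217--236.

\bibitem[ACF]{ACF} L. Andersson, P. T. Chru\'sciel and H. Friedrich, \textit{On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}, Comm. Math. Phys. \textbf{149} (1992), 587--612.

\bibitem[A]{A} T. Aubin, \textit{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem[Ba]{Ba} A. Baernstein II, \textit{Symmetrization in Analysis}, Cambridge Univ. Press, 2019.

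\bibitem[BKS]{BKS} A. Banerjee, M. Kijaczko and V. Sahu, \textit{Hardy--Sobolev--Maz'ya inequalities for $1<p<2$}, arXiv:2610.22540.

\bibitem[BFL]{BFL} R. D. Benguria, R. L. Frank and M. Loss, \textit{The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. \textbf{15} (2008), 613--622.

\bibitem[Br]{Br} T. P. Branson, \textit{Differential operators canonically associated to a conformal structure}, Math. Scand. \textbf{57} (1985), 293--345.

\bibitem[BM]{BM} H. Brezis and M. Marcus, \textit{Hardy's inequalities revisited}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{25} (1997), 217--237.

\bibitem[BV]{BV} H. Brezis and J. L. V\'azquez, \textit{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 443--469.

\bibitem[C]{C} G. Carron, \textit{In\'egalit\'es de Hardy sur les vari\'et\'es riemanniennes non-compactes}, J. Math. Pures Appl. \textbf{76} (1997), 883--891.

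\bibitem[D]{D} O. Druet, \textit{Sharp local isoperimetric inequalities involving the scalar curvature}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2351--2361.

\bibitem[FMT]{FMT} S. Filippas, V. Maz'ya and A. Tertikas, \textit{Critical Hardy--Sobolev inequalities}, J. Math. Pures Appl. \textbf{87} (2007), 37--56.

\bibitem[FL]{FL} R. L. Frank and M. Loss, \textit{Hardy--Sobolev--Maz'ya inequalities for arbitrary domains}, J. Math. Pures Appl. \textbf{97} (2012), 39--54.

\bibitem[FMP]{FMP} N. Fusco, F. Maggi and A. Pratelli, \textit{The sharp quantitative isoperimetric inequality}, Ann. of Math. \textbf{168} (2008), 941--980.

\bibitem[H]{H} E. Hebey, \textit{Sharp Sobolev inequalities of second order}, J. Geom. Anal. \textbf{13} (2003), 145--162.

\bibitem[HV]{HV} E. Hebey and M. Vaugon, \textit{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 57--93.

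\bibitem[KO]{KO} I. Kombe and M. \"Ozaydin, \textit{Improved Hardy and Rellich inequalities on Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6191--6203.

\bibitem[LLL]{LLL} R. T. Lewis, J. Li and Y. Y. Li, \textit{A geometric characterization of a sharp Hardy inequality}, J. Funct. Anal. \textbf{262} (2012), 3159--3185.

\bibitem[LZ]{LZ} Y. Y. Li and M. Zhu, \textit{Sharp Sobolev trace inequalities on Riemannian manifolds with boundaries}, Comm. Pure Appl. Math. \textbf{50} (1997), 449--487.

\bibitem[LS]{LS} T. Liimatainen and M. Salo, \textit{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. \textbf{21} (2014), 341--361.

\bibitem[LT]{LT} G. Lu and C. Tao, \textit{Existence and symmetry of extremals for the high order Hardy--Sobolev--Maz'ya inequalities}, arXiv:2602.05203.

\bibitem[LY]{LY} G. Lu and Q. Yang, \textit{Paneitz operators on hyperbolic spaces and high order Hardy--Sobolev--Maz'ya inequalities on half spaces}, Amer. J. Math. \textbf{141} (2019), 1777--1816.

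\bibitem[MS]{MS} G. Mancini and K. Sandeep, \textit{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{7} (2008), 635--671.

\bibitem[M]{M} V. G. Maz'ya, \textit{Sobolev Spaces}, Springer, Berlin, 1985, Section 2.1.6.

\bibitem[MJ]{MJ} F. Morgan and D. L. Johnson, \textit{Some sharp isoperimetric theorems for Riemannian manifolds}, Indiana Univ. Math. J. \textbf{49} (2000), 1017--1041.

\bibitem[SW]{SW} L. Sun and L. Wang, \textit{Attainability of the best constant of Hardy--Sobolev inequality with full boundary singularities}, J. London Math. Soc. (2025).

\bibitem[T]{T} G. Talenti, \textit{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{3} (1976), 697--718.

\bibitem[TT]{TT} A. Tertikas and K. Tintarev, \textit{On existence of minimizers for the Hardy--Sobolev--Maz'ya inequality}, Ann. Mat. Pura Appl. \textbf{186} (2007), 645--662.

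\end{thebibliography}
\end{document}
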